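\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcV}{\mathcal V}
\newcommand{\barM}{\overline{M}_1}
\newcommand{\tM}{\widetilde{M}_2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Partial collapsing by a Hardy inequality]
{A short proof of the convergence of the Hodge-de Rham spectrum
under partial collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}


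\begin{abstract}
Ann\'e and Takahashi determined the limit spectrum of the Hodge-de Rham
operator on a closed manifold of which one part shrinks to a conical point.
We give a short proof of their theorem in its full generality. It rests on one
scale-invariant Hardy inequality, applied to arbitrary $H^1$ forms, and on the
min-max formula.

\medskip\noindent
R\'esum\'e.\ \ Nous donnons une preuve courte du th\'eor\`eme d'Ann\'e et
Takahashi sur l'effondrement partiel. Elle repose sur une in\'egalit\'e de Hardy
invariante par changement d'\'echelle et sur la formule du min-max.
\end{abstract}

\maketitle

\section{Introduction.}

A conical singularity can be smoothed by putting in place of its tip a small
copy of a complete manifold with a conical end. One then asks what becomes of
the spectrum when this copy shrinks to a point. Mazzeo \cite{Maz} and Rowlett
\cite{Row} answered the question for Laplace type operators without zero modes on
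the complete manifold. For the Hodge-de Rham operator such modes often exist.
Ann\'e and Takahashi took them into account, first when the cross-section is a
sphere \cite{AT1} and then in general \cite{AT2}. Their result enters the study
of analytic torsion under conic degeneration by Guillarmou and Sher \cite{GS}.

The proof in \cite{AT2} is the only one we know of the general statement. It
follows the eigenforms through the degeneration by means of their expansions on
the cone. We show here that an estimate on the first order operator $d+d^*$ makes
this analysis unnecessary.

\subsection{Set up.}

Let $M_1$, $M_2$ be compact connected oriented manifolds of dimension
$m=n+1\geq2$ with common boundary $(\Sigma,h)$. We write $\mcC_{a,b}$ for
$(a,b)\times\Sigma$ with the metric $dr^2+r^2h$. Two spaces are given:
\[
 \barM=M_1\cup\big([0,1)\times\Sigma\big),\qquad
 \tM=M_2\cup\big([1,\infty)\times\Sigma\big).
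\]
The metric of $\barM$ is that of $\mcC_{0,1}$ on the cone, and is smooth away
from the tip $r=0$. The metric of $\tM$ is smooth, and is that of
$\mcC_{1/2,\infty}$ on the end and on a collar of $\partial M_2$.

Put $M_1(\eps)=M_1\cup\mcC_{\eps,1}$, so that $M_1(0)$ is the regular part of
$\barM$. Denote by $\eps M_2$ and $\eps\tM$ the manifolds $M_2$ and $\tM$ with the
metric multiplied by $\eps^2$. For $0<\eps<\frac14$, gluing along $r=\eps$ gives a
smooth closed Riemannian manifold
\[
 M_\eps=M_1(\eps)\cup\eps M_2 .
\]
Let $\lambda_1(\eps)\leq\lambda_2(\eps)\leq\cdots$ be the eigenvalues, with
multiplicity, of its Hodge-de Rham operator on forms of all degrees.

\subsection{Results.}

The limit is described by three objects, defined in Section \ref{GB} in terms of
an operator $A$ on $\Sigma$.
\begin{itemize}
\item The self-adjoint realization $\Delta_{1,W}$ of the Hodge-de Rham operator
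on $\barM$. Here $W\subset\bigoplus_{|\gamma|<1/2}\Ker(A-\gamma)$ is spanned by
leading terms of solutions of $(d+d^*)\psi=0$ on $\tM$, see \eqref{defW}.
\item The operator $\mcD_2$, which is $d+d^*$ on $M_2$ with a boundary condition
of Atiyah-Patodi-Singer type.
\item The space $\mcI_{1/2}$, of dimension $i_{1/2}$, which counts the solutions
on $\tM$ with leading term in $\Ker(A-\frac12)$, see \eqref{defW}.
\end{itemize}
Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $\Delta_{1,W}$, with
multiplicity, and set
\[
 \nu=\dim\Ker\mcD_2+i_{1/2}.
\]
We prove the two parts of the main theorem of \cite{AT2}.

\begin{theo}\label{A}
For every $k\geq1$, $\lim_{\eps\to0}\lambda_{\nu+k}(\eps)=\mu_k$. In particular,
the positive limit values of the spectrum of $M_\eps$ are exactly the positive
eigenvalues of $\Delta_{1,W}$, with the same multiplicities.
\end{theo}

\begin{theo}\label{B}
For $N\leq\nu$ one has $\lambda_N(\eps)=O(|\log\eps|^{-1})$. The number of indices
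$N$ for which $\lambda_N(\eps)\to0$ is
\[
 \dim\Ker\Delta_{1,W}+\dim\Ker\mcD_2+i_{1/2}.
\]
\end{theo}

\subsection{Comments.}

\subsubsection{}
The idea is the following. By a Hardy inequality, a form of bounded energy on
$M_\eps$ is, near the small part, the sum of an exact solution of $(d+d^*)\psi=0$
and of a remainder that cannot concentrate. The exact solutions lie in a space
of finite dimension. Among them, $\nu$ dimensions concentrate at the tip and
give eigenvalues tending to $0$. The others converge to the singular terms
prescribed by $W$.

The weight in the inequality is shifted slightly from its natural value, so the
eigenvalue $-\frac12$ of $A$ needs no separate treatment. The eigenvalue
$\frac12$ and the $L^2$ solutions are handled together by a monotonicity
property. Thus we need neither the Bessel expansions, nor the closed range
property of the Dirac-Neumann operator, nor the induction on the eigenvalues
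of $A$ that are used in \cite{AT2}.

\subsubsection{}
The limit problem and the test forms for the upper bound come from \cite{AT2},
which builds on \cite{ACP} and on Carron's extended solutions \cite{C}. A Hardy
inequality also appears in \cite{AT2}, where it describes the growth of these
solutions. Proposition \ref{hardy} is an elementary case of the weighted theory
of Lockhart and McOwen \cite{LM}, and we prove it in full. Scale-invariant
weights are a familiar tool in gluing problems; see Pacini \cite{P}.
Lemma \ref{spread} is a conical analogue of Nicolaescu's adiabatic limit of
Cauchy data spaces \cite{N}. The comparison of forms on varying spaces is in the
spirit of Kuwae and Shioya \cite{KS}. Our contribution is the way these
ingredients give the lower bound, through Proposition \ref{compact}.

\subsubsection{}
Besides interior elliptic regularity, Rellich's theorem and the min-max formula,
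we quote only the facts about cones that serve to define $\Delta_{1,W}$. They are
stated in Sections \ref{cone} and \ref{GBconic}, and involve neither $\eps$ nor
$M_2$. No result of \cite{AT1,AT2} is used.

\section{Gau\ss-Bonnet operator.}\label{GB}

On each of our manifolds, $D$ stands for $d+d^*$. We write $\|\cdot\|$ for the
$L^2$-norm on the whole manifold and $\|\cdot\|_\Omega$ for the $L^2$-norm on a
subset $\Omega$.

\subsection{Gau\ss-Bonnet operator on a cone.}\label{cone}

A $p$-form on $\mcC_{a,b}$ can be written
\[
 \phi=dr\wedge r^{p-1-\frac n2}\beta(r)+r^{p-\frac n2}\alpha(r).
\]
We identify it with the function $\phi(r)=(\beta(r),\alpha(r))$, with values in
$H=L^2(\Lambda T^*\Sigma)^2$, and denote the norm of $H$ by $|\cdot|$. Then
$\|\phi\|^2=\int_a^b|\phi(r)|^2dr$ and (see \cite{BS,ACP})
\begin{equation}\label{normal}
 D=\I\Big(\partial_r+\frac Ar\Big),\qquad
 \I=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
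 A=\begin{pmatrix}\frac n2-P&-D_0\\-D_0&P-\frac n2\end{pmatrix},
\end{equation}
where $D_0$ is the operator $d+d^*$ of $\Sigma$ and $P$ is the degree on $\Sigma$.
The operator $\I$ is unitary. The operator $A$ is elliptic and self-adjoint, so
its spectrum is discrete. The letter $\gamma$ denotes an eigenvalue of $A$, and
$\Pi_\gamma$, $\Pi_{\geq\gamma}$, etc.\ denote spectral projectors. By
\eqref{normal}, a solution of $D\psi=0$ satisfies
\begin{equation}\label{ode}
 \Pi_\gamma\psi(r)=(r/s)^{-\gamma}\,\Pi_\gamma\psi(s).
\end{equation}

\subsection{Gau\ss-Bonnet operator on $\barM$.}\label{GBconic}

Let $\Dom D_{1,\max}$ be the space of $L^2$ forms $\phi$ on $M_1(0)$ with
$D\phi\in L^2$, equipped with the graph norm. We use two classical facts.
\begin{itemize}
\item For $\phi\in\Dom D_{1,\max}$ the limit
\[
 \mcL\phi=\sum_{|\gamma|<1/2}\ \lim_{r\to0}r^\gamma\,\Pi_\gamma\phi(r)
\]
exists, and $\Ker\mcL$ is the closure of the space $C_c^\infty$ of smooth forms
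with compact support in $M_1(0)$ (Br\"uning and Seeley \cite[\S3]{BS}).
\item The inclusion of $\Dom D_{1,\max}$ in $L^2$ is compact
(Lesch \cite[Proposition 1.4.6]{L}).
\end{itemize}
For a subspace $W$ of $\bigoplus_{|\gamma|<1/2}\Ker(A-\gamma)$, let $D_{1,W}$ be
$D$ on the domain $\mcL^{-1}(W)$. The operator $\Delta_{1,W}=D_{1,W}^*D_{1,W}$ is
associated with the quadratic form $\|D\phi\|^2$ on this domain, and has discrete
spectrum.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ for
$r\leq\frac12$ and to $0$ for $r\geq\frac34$. Since $\mcL(\chi r^{-A}w)=w$, the
space
\begin{equation}\label{core}
 \mcV=C_c^\infty\oplus\{\chi r^{-A}w\mid w\in W\}
\end{equation}
is dense in $\Dom D_{1,W}$.

\subsection{Gau\ss-Bonnet operator on $M_2$.}\label{GBaps}

The operator $\mcD_2$ is $D$ on the forms $\phi\in H^1(M_2)$ with
$\Pi_{\leq1/2}\phi(1)=0$. Let
\[
 K=\{\psi(1)\mid\psi\in H^1(M_2),\ D\psi=0\}
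\]
be the space of Cauchy data, and define
\begin{equation}\label{defW}
 W_\gamma=\Pi_\gamma(K\cap\Im\Pi_{\geq\gamma}),\qquad
 W=\bigoplus_{|\gamma|<1/2}W_\gamma,\qquad
 \mcI_{1/2}=\frac{K\cap\Im\Pi_{\geq1/2}}{K\cap\Im\Pi_{>1/2}}.
\end{equation}
These are the spaces of \cite{AT2}. There $K$ appears as the kernel of the
Dirac-Neumann operator $T:\psi(1)\mapsto(D\psi)(1)$, where $D^2\psi=0$ on $M_2$.
The two descriptions agree because, by Green's formula, $D^2\psi=0$ and
$(D\psi)(1)=0$ imply $\|D\psi\|^2=0$.

\subsubsection*{Extended solutions}
Let $E$ be the space of solutions of $D\psi=0$ on $\tM$ with
$\Pi_{\leq-1/2}\psi(1)=0$. Let $E_{\geq\gamma}$ and $E_{>\gamma}$ be the subspaces
where $\psi(1)$ lies in $\Im\Pi_{\geq\gamma}$ and $\Im\Pi_{>\gamma}$ respectively.

By \eqref{ode}, an element of $E$ is determined by its restriction to $M_2$.
Conversely, an $H^1$ solution on $M_2$ with $\Pi_{\leq-1/2}\psi(1)=0$ can be
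continued by $r^{-A}\psi(1)$ for $r\geq1$. The boundary values match, so the
result is a weak solution on $\tM$, hence an element of $E$. It follows that
\begin{equation}\label{graded}
 E_{\geq\gamma}/E_{>\gamma}\cong W_\gamma\quad(|\gamma|<\tfrac12),\qquad
 E_{\geq1/2}/E_{>1/2}\cong\mcI_{1/2},\qquad
 E_{>1/2}\cong\Ker\mcD_2,
\end{equation}
the first map being $\psi\mapsto\Pi_\gamma\psi(1)$. In particular
$\dim E_{\geq1/2}=\nu$.

Fix $\delta\in(0,\frac12)$ so small that
\begin{equation}\label{delta}
 A\text{ has no eigenvalue in }(-\tfrac12,-\tfrac12+\delta].
\end{equation}
Let $\rho$ be the function equal to $1$ on $M_2$ and to $r$ for $r\geq1$.

\begin{pro}\label{hardy}
The space $E$ has finite dimension. There is a constant $C$ such that, for every
compactly supported $u\in H^1(\tM)$, some $\psi\in E$ satisfies
\begin{equation}\label{H}
 \|\rho^{\delta-1}(u-\psi)\|\leq C\|\rho^\delta Du\|.
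\end{equation}
\end{pro}

\begin{proof}
Let $X$ be the Hilbert space of forms $u\in L^2_{\rm loc}(\tM)$ for which
\[
 \|u\|_X^2=\|\rho^{\delta-1}u\|^2+\|\rho^\delta Du\|^2<\infty .
\]
The function $r^{\delta-1-\gamma}$ is in $L^2(1,\infty)$ exactly when
$\gamma>\delta-\frac12$. So, by \eqref{ode} and \eqref{delta}, the kernel of $D$
in $X$ is $E$.

Suppose first that $u\in X$ vanishes near $M_2$. Put $t=\log r$ and
$\tau_\gamma(t)=r^{\delta-1/2}\Pi_\gamma u(r)$, extended by $0$ for $t\leq0$.
With $b_\gamma=\gamma+\frac12-\delta$, formula \eqref{normal} gives
\[
 \|\rho^{\delta-1}u\|^2=\sum_\gamma\int_\R|\tau_\gamma|^2dt,\qquad
 \|\rho^\delta Du\|^2=\sum_\gamma\int_\R|\tau_\gamma'+b_\gamma\tau_\gamma|^2dt .
\]
Hence $\tau_\gamma\in H^1(\R)$, and the cross terms in the second sum integrate
to zero. Therefore $\|\rho^\delta Du\|\geq b\|\rho^{\delta-1}u\|$, where
$b=\inf|b_\gamma|$ is positive by \eqref{delta}.

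For a general $u\in X$, apply this to $\theta u$, where $\theta$ vanishes near
$M_2$ and equals $1$ for $r\geq2$. We get
\begin{equation}\label{peetre}
 \|u\|_X\leq C\big(\|\rho^\delta Du\|+\|u\|_{\{\rho<2\}}\big).
\end{equation}
The restriction $X\to L^2(\{\rho<2\})$ is compact, by interior ellipticity and
Rellich's theorem. We conclude as in Peetre's lemma. By \eqref{peetre}, a bounded
sequence $u_j$ in $X$ with $\|\rho^\delta Du_j\|\to0$ has a subsequence converging
in $X$, necessarily to an element of $E$. So the unit ball of $E$ is compact, and
$\|\rho^\delta Du\|$ has a positive lower bound on the unit sphere of the
orthogonal complement of $E$ in $X$. Take for $\psi$ the orthogonal projection of
$u$ on $E$.
\end{proof}

\section{Notations and tools.}

From now on, constants $C$ do not depend on $\eps$.

\subsection{Change of scale.}

On $\eps\tM$ we use the radial coordinate in which the end is
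$\mcC_{\eps,\infty}$. We put $\rho=\eps$ on $\eps M_2$ and $\rho=r$ on the end. The
region $\{\rho<1\}$ of $\eps\tM$ is also the region $M_\eps\setminus M_1$. We
extend $\rho$ to $M_\eps$ by the value $1$ on $M_1$, and define it on $\barM$ in
the same way. We regard $\chi$ as the function $\chi(\rho)$ on all these spaces.
Then
\begin{equation}\label{comm}
 \|D(\chi u)-\chi Du\|\leq C\|u\|_{\mcC_{1/2,1}}.
\end{equation}

Multiplying $p$-forms by $\eps^{p-m/2}$ defines a map $S_\eps$ from forms on $\tM$
to forms on $\eps\tM$. It preserves $L^2$-norms and satisfies
\[
 DS_\eps=\eps^{-1}S_\eps D,\qquad (S_\eps u)(r)=\eps^{-1/2}u(r/\eps).
\]
Put $E^\eps=S_\eps E$ and $E^\eps_{\geq1/2}=S_\eps E_{\geq1/2}$. Under this change
of scale both sides of \eqref{H} are multiplied by $\eps^{\delta-1}$. So
\emph{\eqref{H} holds on $\eps\tM$, with $\psi\in E^\eps$ and the same constant.}

For $\phi_\eps\in L^2(M_\eps)$ and $\phi\in L^2(\barM)$, we write
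$\phi_\eps\to\phi$ when
\[
 \|\phi_\eps-\phi\|_{M_1(\eps)}+\|\phi_\eps\|_{\eps M_2}\longrightarrow0 ,
\]
as $\eps\to0$ or along a sequence. This convergence is compatible with linear
combinations and scalar products. It implies $D\phi_\eps\to D\phi$ as
distributions on $M_1(0)$, and therefore
\begin{equation}\label{lsc}
 \|D\phi\|\leq\liminf\|D\phi_\eps\| .
\end{equation}

\subsection{The solutions that concentrate.}

The space
\[
 F_\eps=\{\chi\psi\mid\psi\in E^\eps_{\geq1/2}\}\subset H^1(M_\eps)
\]
has dimension $\nu$, since $\psi$ is determined by its restriction to $\eps M_2$.
Let $Q_\eps$ be the orthogonal projection of $L^2(M_\eps)$ on $F_\eps$.

\begin{lem}\label{conc}
{\rm(i)} For $f\in F_\eps$, $\|Df\|^2\leq C|\log\eps|^{-1}\|f\|^2$.

{\rm(ii)} If $\phi_\eps\to\phi$, then $\|Q_\eps\phi_\eps\|\to0$.
\end{lem}

\begin{proof}
Let $f=\chi\psi$ with $\psi\in E^\eps_{\geq1/2}$. Only eigenvalues
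$\gamma\geq\frac12$ occur in \eqref{ode}, so $r|\psi(r)|^2$ is non-increasing for
$r\geq\eps$. For $\eps<\eta\leq\frac12$, integrating against $dr/r$ on either side
of $\eta$ gives
\begin{equation}\label{mono}
 \frac{\|\psi\|^2_{\mcC_{\eta,1}}}{\log(1/\eta)}
 \leq\eta|\psi(\eta)|^2
 \leq\frac{\|\psi\|^2_{\mcC_{\eps,\eta}}}{\log(\eta/\eps)}
 \leq\frac{\|f\|^2}{\log(\eta/\eps)} .
\end{equation}
With $\eta=\frac12$ and \eqref{comm}, this proves (i). If $\|f\|=1$, it also gives
\[
 |(f,\phi_\eps)|\leq\|\phi_\eps\|_{\{\rho<\eta\}}
 +\Big(\frac{\log(1/\eta)}{\log(\eta/\eps)}\Big)^{1/2}\|\phi_\eps\| .
\]
Hence $\limsup\|Q_\eps\phi_\eps\|\leq\|\phi\|_{\mcC_{0,\eta}}$, and (ii) follows
on letting $\eta\to0$.
\end{proof}

\subsection{The solutions that converge.}

\begin{lem}\label{spread}
There are linear maps $J_\eps:W\to E^\eps$ with
$E^\eps=J_\eps W+E^\eps_{\geq1/2}$ such that, uniformly for $w\in W$,
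\begin{equation}\label{J}
 \|J_\eps w-r^{-A}w\|_{\mcC_{\eps,1}}+\|J_\eps w\|_{\eps M_2}=o(1)\,|w| .
\end{equation}
In particular $\chi J_\eps w\to\chi r^{-A}w$ and
$D(\chi J_\eps w)\to D(\chi r^{-A}w)$.
\end{lem}

\begin{proof}
For each $|\gamma|<\frac12$, choose a linear map $w\mapsto\psi_w$ from $W_\gamma$
to $E_{\geq\gamma}$ with $\Pi_\gamma\psi_w(1)=w$. By \eqref{graded}, the forms
$\psi_w$ and $E_{\geq1/2}$ together span $E$. Set
\[
 J_\eps w=\eps^{\frac12-\gamma}S_\eps\psi_w\qquad(w\in W_\gamma),
\]
and extend $J_\eps$ linearly. For $w\in W_\gamma$, the norm of $J_\eps w$ on
$\eps M_2$ is $\eps^{\frac12-\gamma}\|\psi_w\|_{M_2}$, which tends to $0$. For
$r\geq\eps$,
\[
 (J_\eps w)(r)-r^{-\gamma}w=r^{-\gamma}\,(\eps/r)^{A-\gamma}\,\Pi_{>\gamma}\psi_w(1).
\]
The right side tends to $0$ for each fixed $r$, and its norm is at most
$r^{-\gamma}|\psi_w(1)|$, which is in $L^2(0,1)$. Dominated convergence gives
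\eqref{J}, uniformly since $\dim W<\infty$. The last assertion follows from
\eqref{J} and \eqref{comm}, because $D$ annihilates $J_\eps w$ and $r^{-A}w$.
\end{proof}

\section{Proof of the spectral convergence.}\label{proof}

The min-max formula applied to $F_\eps$ and Lemma \ref{conc}(i) give
$\lambda_N(\eps)=O(|\log\eps|^{-1})$ for $N\leq\nu$. The rest of Theorem \ref{B}
is then a consequence of Theorem \ref{A}, which we now prove. Fix $k\geq1$.

\subsection{Upper bound: $\limsup\lambda_{\nu+k}(\eps)\leq\mu_k$.}

Let $V$ be a $k$-dimensional subspace of the space $\mcV$ in \eqref{core}. For
$\eps$ small, transplant $\phi=\phi_0+\chi r^{-A}w\in V$, where
$\phi_0\in C_c^\infty$, to
\[
 \phi^\eps=\phi_0+\chi J_\eps w\in H^1(M_\eps).
\]
By Lemma \ref{spread}, $\phi^\eps\to\phi$ and $D\phi^\eps\to D\phi$. As $V$ has
finite dimension, Lemma \ref{conc} then gives, uniformly for $f\in F_\eps$ and
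$\phi\in V$,
\begin{align*}
 \|f+\phi^\eps\|^2&=(1+o(1))\big(\|f\|^2+\|\phi\|^2\big),\\
 \|D(f+\phi^\eps)\|&\leq\|D\phi\|+o(1)\big(\|f\|+\|\phi\|\big).
\end{align*}
So the forms $f+\phi^\eps$ make up a space of dimension $\nu+k$, and the min-max
formula yields
\[
 \limsup_{\eps\to0}\lambda_{\nu+k}(\eps)\leq
 \max_{\phi\in V\setminus\{0\}}\frac{\|D\phi\|^2}{\|\phi\|^2}.
\]
The infimum of the right side over $V$ is $\mu_k$, since $\mcV$ is dense in
$\Dom D_{1,W}$.

\subsection{Lower bound: compactness orthogonally to $F_\eps$.}

\begin{pro}\label{compact}
Let $\eps_i\to0$, and let $\phi_i\in H^1(M_{\eps_i})$ be orthogonal to
$F_{\eps_i}$, with $\|\phi_i\|+\|D\phi_i\|$ bounded. Then, along a subsequence,
$\phi_i\to\phi$ for some $\phi\in\Dom D_{1,W}$.
\end{pro}

\begin{proof}
\emph{Decomposition.} Apply \eqref{H} on $\eps_i\tM$ to $u=\chi\phi_i$. Since
$\rho\leq1$ on the support of $\chi$, we obtain $\psi_i\in E^{\eps_i}$ with
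\[
 \|\rho^{\delta-1}(\chi\phi_i-\psi_i)\|\leq C,\qquad\text{hence}\qquad
 \|\psi_i\|_{\mcC_{1/2,1}}\leq C .
\]
On $M_{\eps_i}$ put
\[
 v_i=\phi_i-\chi\psi_i=(1-\chi^2)\phi_i+\chi(\chi\phi_i-\psi_i).
\]
The first expression and \eqref{comm} bound $Dv_i$. The second bounds
$\rho^{\delta-1}v_i$. Thus
\begin{equation}\label{v}
 \|\rho^{\delta-1}v_i\|+\|Dv_i\|\leq C .
\end{equation}
By Lemma \ref{spread}, $\psi_i=J_{\eps_i}w_i+\psi_i'$ with $w_i\in W$ and
$\psi_i'\in E^{\eps_i}_{\geq1/2}$. On the cone, $\Pi_{<1/2}$ annihilates $\psi_i'$
and fixes $r^{-A}w_i$. So \eqref{J} gives
\[
 \|r^{-A}w_i\|_{\mcC_{1/2,1}}\leq\|\psi_i\|_{\mcC_{1/2,1}}+o(1)|w_i| .
\]
The left side defines a norm on $W$, so $w_i$ is bounded. We have obtained
\[
 \phi_i=\chi\psi_i'+g_i,\qquad \chi\psi_i'\in F_{\eps_i},\qquad
 g_i=\chi J_{\eps_i}w_i+v_i .
\]

\emph{Convergence.} By \eqref{v}, interior ellipticity and Rellich's theorem, we
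may pass to a subsequence along which $v_i$ converges to a form $v$ in
$L^2(M_1(\eta))$ for every $\eta>0$. We may also assume that $w_i\to w\in W$.
The bound \eqref{v} passes to the limit, so $\rho^{\delta-1}v$ and $Dv$ are in
$L^2$. It also gives $\|v_i\|_{\{\rho<\eta\}}\leq C\eta^{1-\delta}$, so $v_i\to v$.
Therefore
\[
 g_i\to\phi:=\chi r^{-A}w+v .
\]
Since $Q_{\eps_i}\phi_i=0$, we have $\phi_i=g_i-Q_{\eps_i}g_i$. Lemma
\ref{conc}(ii) now shows that $\phi_i\to\phi$.

\emph{Domain.} We know that $v\in\Dom D_{1,\max}$. If $\Pi_\gamma\mcL v\neq0$ for
some $|\gamma|<\frac12$, then $|v(r)|\geq c\,r^{-\gamma}$ near $0$, with $c>0$.
But $\gamma>\delta-\frac12$ by \eqref{delta}, so $r^{\delta-1-\gamma}$ is not
square integrable near $0$. This contradicts $\rho^{\delta-1}v\in L^2$. Hence
$\mcL v=0$ and $\mcL\phi=w\in W$.
\end{proof}

\subsection{Lower bound, conclusion.}

Let $\lambda=\liminf_{\eps\to0}\lambda_{\nu+k}(\eps)$, which is finite by the upper
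bound. Choose $\eps_i\to0$ with $\lambda_{\nu+k}(\eps_i)\to\lambda$. Since
$\dim F_{\eps_i}=\nu$, the span of the first $\nu+k$ eigenforms of $M_{\eps_i}$
contains $k$ orthonormal forms $\phi_i^1,\dots,\phi_i^k$ orthogonal to
$F_{\eps_i}$. By Proposition \ref{compact}, they converge along a subsequence to
forms $\phi^1,\dots,\phi^k\in\Dom D_{1,W}$, which are again orthonormal. For any
real coefficients $c_j$, \eqref{lsc} gives
\[
 \Big\|D\sum_jc_j\phi^j\Big\|^2
 \leq\liminf_{i\to\infty}\Big\|D\sum_jc_j\phi_i^j\Big\|^2
 \leq\lambda\sum_jc_j^2 .
\]
By the min-max formula, $\mu_k\leq\lambda$. Thus $\lambda_{\nu+k}(\eps)\to\mu_k$
for every $k$. As $\mu_k\to\infty$, the spectrum has no other positive limit
value. Theorems \ref{A} and \ref{B} are proved. \qed

\section{Harmonic forms and small eigenvalues.}

The theorems concern forms of all degrees together. In applications one counts
small eigenvalues in a given degree, and the same proof allows this.

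\begin{cor}
The space $E_{\geq1/2}$ and the operator $\Delta_{1,W}$ split according to the
degree. Let $\nu^p$ be the dimension of the part of degree $p$ of $E_{\geq1/2}$.
Then the spectrum of $M_\eps$ on $p$-forms converges to that of $\Delta_{1,W}$ on
$p$-forms, preceded by $\nu^p$ zeros. The number of positive eigenvalues on
$p$-forms that tend to $0$ is
\[
 \dim\Ker\big(\Delta_{1,W}|_{p\text{\rm-forms}}\big)+\nu^p-\dim H^p(M_\eps).
\]
\end{cor}

\begin{proof}
Let $\psi^p$ be the component of degree $p$ of $\psi\in E$. Since $D^2$ preserves
the degree, $D^2\psi^p=0$. With $\chi_R=\chi(\rho/R)$ on $\tM$ and $R$ large,
integration by parts gives
\[
 \|D(\chi_R\psi^p)\|=\|[D,\chi_R]\psi^p\|\leq CR^{-\delta}\|\rho^{\delta-1}\psi\| .
\]
Letting $R\to\infty$, we find $D\psi^p=0$.

For $\gamma>-\frac12$, the space $E_{\geq\gamma}$ consists of the solutions with
$|\psi(r)|=O(r^{-\gamma})$ at infinity, so it is graded. On this space
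$\Pi_\gamma\psi(1)=\lim_{r\to\infty}r^\gamma\psi(r)$. Hence $W_\gamma$ is graded,
and the maps $w\mapsto\psi_w$ can be chosen to preserve the degree.

It follows that $F_\eps$ and $\mcV$ are graded, and that $\phi\mapsto\phi^\eps$
preserves the degree. Forms of different degrees are orthogonal for
$(D\,\cdot\,,D\,\cdot\,)$ on $M_\eps$, hence in the limit on $\mcV$. So
$\Delta_{1,W}$ splits. The argument of Section \ref{proof} now applies to
$p$-forms, with the part of degree $p$ of $F_\eps$ as test space. The last formula
follows from the Hodge theorem.
\end{proof}

\end{document}
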